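\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Pten}{\mathbf P}
\newcommand{\kten}{\mathbf k}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Amin}{A_{\min}}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{The Penrose inequality beyond the $2$-convexity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong proved the Penrose inequality for the area of a connected outermost past
apparent horizon when $\Pten=(\tr_g\kten)g-\kten\geq0$. Using the recently
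announced inequality for future trapped boundaries, we extend his bound to
disconnected generalized horizons and to semidefinite $\Pten$ whose sign varies
from point to point. We show that his theorem fails if $2$-convexity is relaxed
by any $\eps>0$. We then give counterexamples to the two time-reversal invariant
inequalities left open by Carrasco and Mars. The one for the boundary area of the
union of the future and past trapped regions fails in every dimension $n\geq3$.
The one for its enclosing area fails in all large dimensions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M^n,g,\kten)$ is an asymptotically flat initial data set of
dimension $n\geq3$ with ADM energy $m$. We normalize the densities by
\[
 2\mu=R+(\tr_g\kten)^2-|\kten|^2,\qquad J=-\diver_g\Pten,\qquad
 \Pten:=(\tr_g\kten)g-\kten .
\]
The dominant energy condition (DEC) is $\mu\geq|J|$. It is \emph{strict} where
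$\mu>|J|$.

For a closed hypersurface $\Sigma$ with outward normal $\nu$, put
$\theta^\pm=H\pm\tr_\Sigma\kten$ and note that $\tr_\Sigma\kten=\Pten(\nu,\nu)$.
We call $\Sigma$ \emph{future trapped} if $\theta^+\leq0$, \emph{past trapped} if
$\theta^-\leq0$, and \emph{generalized trapped} if $H\leq|\tr_\Sigma\kten|$.
Equality defines the corresponding apparent horizons. We write $\Amin$ for the
least area needed to enclose a set, and
\[
 A_m=|S^{n-1}|\,(2m)^{\frac{n-1}{n-2}}
\]
for the area of the Schwarzschild horizon of mass $m$. For $n=3$ we have
$A_m=16\pi m^2$, and $\Pten\geq0$ is the \emph{$2$-convexity condition}
$\kappa_1+\kappa_2\geq0$ on the eigenvalues $\kappa_1\leq\kappa_2\leq\kappa_3$ of
$\kten$.

The Penrose conjecture predicts $\Amin(\Sigma)\leq A_m$ for trapped $\Sigma$. For
$\kten=0$ see \cite{HI,Bray,BL,BZ}. In dimension three, Dong proved
$|\Sigma|\leq16\pi m^2$ for connected outermost horizons in two settings:
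generalized horizons with $\kten$ proportional to $g$ \cite{Dong1}, and past
horizons with $\kten$ $2$-convex \cite{Dong2}. See \cite{Dolmen} for a charged
version and \cite{BDKS} for another class of data. In October 2026, OpenAI
released a preprint \cite{OA1} that proves $\Amin(\Sigma)\leq A_m$ for every future
trapped boundary and arbitrary $\kten$. For $n\geq4$, the companion \cite{OA2}
allows future or past trapping to be chosen on each component.

The conclusion of \cite{Dong2} has two features that this general bound lacks. It
controls the area of the horizon itself, and it covers the generalized horizons of
Bray and Khuri \cite{BK}. For arbitrary $\kten$, the first feature fails by
\cite{BenDov} and the second by \cite{CM}. Two intermediate statements survive
these examples. Let $\cT^+$ be the union of all bounded open sets with future
trapped boundary, and define $\cT^-$ in the same way with past trapped boundaries.

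\begin{ques}[{\cite{CM}; see also \cite{KM}}]\label{question}
Do complete asymptotically flat data with the DEC satisfy
\begin{align}
 |\partial(\cT^+\cup\cT^-)|&\leq A_m,\label{eq:area}\\
 \Amin(\cT^+\cup\cT^-)&\leq A_m\,?\label{eq:encl}
\end{align}
\end{ques}

Carrasco and Mars ask this for $n=3$. They note that both inequalities hold in
spherical symmetry and that every slice of the Kruskal spacetime gives equality in
\eqref{eq:area}. If $\Pten\geq0$, then $\cT^+\subset\cT^-$ and both reduce to the
inequality of \cite{Dong2}. They are therefore the natural candidates for that
theorem without a convexity hypothesis.

Our first result enlarges the class of data and of horizons.

\begin{thm}\label{thm:main}
Let $(M^3,g,\kten)$ satisfy the DEC and have compact boundary $\Sigma$, possibly
disconnected. Assume one of the following.
\begin{itemize}
\item[(a)] At each point of $M$, either $\Pten\geq0$ or $\Pten\leq0$, and $\Sigma$
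is generalized trapped.
\item[(b)] Each component of $\Sigma$ is future trapped or past trapped.
\end{itemize}
Then $m\geq\sqrt{\Amin(\Sigma)/16\pi}$. If \textup{(a)} holds and $\Sigma$ is an
outermost generalized apparent horizon, then
\[
 m\geq\sqrt{\frac{|\Sigma|}{16\pi}}.
\]
\end{thm}

Part (a) contains the inequalities of both \cite{Dong1} and \cite{Dong2} and bounds
the total area of all components. Since $\tr_\Sigma\kten$ may change sign along a
component, $\Sigma$ need not be trapped in the sense of \cite{OA1,OA2}. Part (b) is
the three-dimensional counterpart of the componentwise statement in \cite{OA2}.

Next, the constant $0$ in the $2$-convexity condition is optimal.

\begin{thm}\label{thm:sharp}
For all $\eps,\Lambda>0$ there is $(M^3,g,\kten)$ satisfying the DEC and
$\kappa_1+\kappa_2\geq-\eps\kappa_3$, whose boundary is a connected outermost past
apparent horizon of area greater than $\Lambda m^2$.
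\end{thm}

Finally, we turn to Question~\ref{question}.

\begin{thm}\label{thm:counter}
There are smooth, complete, asymptotically flat data on $\mathbb R^n$, satisfying
the DEC and with $\kten$ compactly supported, such that
\begin{itemize}
\item[(i)] $|\partial(\cT^+\cup\cT^-)|>A_m$, for every $n\geq3$;
\item[(ii)] $\Amin(\cT^+\cup\cT^-)>A_m$, for every sufficiently large $n$.
\end{itemize}
\end{thm}

\begin{rmk}
Theorem~\ref{thm:main} is a reduction to \cite{OA1}, which is an unrefereed
preprint, and we do not treat its equality case. Theorems~\ref{thm:sharp} and
\ref{thm:counter} do not use \cite{OA1}.
\end{rmk}

\begin{rmk}
We have not settled \eqref{eq:encl} in low dimensions. For $n=3$,
Theorem~\ref{thm:main} proves it when $\Pten$ is pointwise semidefinite and when
$\partial\cT^+$ and $\partial\cT^-$ are disjoint. The general case remains open. By
Theorem~\ref{thm:counter}(ii), no proof can work in all dimensions.
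\end{rmk}

The main tool is a thin neck that joins two data sets while boosting the normal
frame, together with a rule for continuing a trapped surface across it. The jump
condition on the neck is the strict form of the crease condition of Kazaras, Khuri
and Lin \cite{KKL}; see \cite{JW} for a related smoothing result. The collar used
for Theorem~\ref{thm:main}(b) adapts ideas of Mantoulidis--Schoen \cite{MS} and
Engelhardt--Wall \cite{EW}; compare the fill-ins in \cite{EKM}.
Theorem~\ref{thm:sharp} is a variation on Ben-Dov's example \cite{BenDov}. Tilted
Kruskal slices, and the second-order expansion of area in them, come from
\cite{CM}.

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:main} and
\ref{thm:sharp} are proved in Section~\ref{sec:main}, and the two parts of
Theorem~\ref{thm:counter} in Sections~\ref{sec:area} and \ref{sec:encl}.

\section{Preliminaries}\label{sec:prelim}

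\subsection{Initial data sets and enclosing area}
Asymptotically flat data are smooth, connected, orientable and complete, with
compact, possibly empty, boundary and one end. On the end,
\[
 g-\delta=O_2(r^{-q}),\qquad \kten=O_1(r^{-1-q}),\qquad q>\tfrac{n-2}2,
\]
and $\mu,J\in L^1$. Fix a smooth function $\rho\geq1$ equal to $r$ near infinity.
On $\partial M$ the normal $\nu$ points into $M$. For a bounded set $X$, the number
$\Amin(X)$ is the infimum of the areas of smooth closed hypersurfaces separating
$\overline X$ from infinity.

\begin{thm}[{\cite{OA1}, weak-decay theorem}]\label{thm:OA}
If $(M^3,g,\kten)$ satisfies the DEC and has nonempty future trapped boundary, then
its ADM energy-momentum $(m,p)$ is future timelike and
$16\pi(m^2-|p|^2)\geq\Amin(\partial M)$.
\end{thm}

\subsection{The constraints along a foliation}
Let $g=N^2ds^2+\gamma_s$ on $\Sigma\times I$, and put
\[
 \nu=N^{-1}\partial_s,\quad K=\kten(\nu,\nu),\quad
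 \omega=\kten(\nu,\cdot)|_{T\Sigma},\quad \beta=\kten|_{T\Sigma},\quad
 \II^\pm=\tfrac1{2N}\partial_s\gamma_s\pm\beta .
\]
For a $1$-form $X$ on a leaf, let $Q(X)=\frac12R_{\gamma_s}-\diver X-|X|^2$. The
Gauss and Riccati equations and the definition of $J$ give
\begin{align}
 \mu\pm J(\nu)&=Q(d\log N\mp\omega)-\nu(\theta^\pm)\pm K\theta^\pm
   -\tfrac12\theta^+\theta^--\tfrac12|\II^\pm|^2,\label{eq:normal}\\
 J^T&=N^{-1}\big(\partial_s\omega-d(NK)+\diver(N\beta)\big)+H\omega-d\tr\beta,
 \label{eq:tang}
\end{align}
where $J^T=J|_{T\Sigma}$ and $d$, $\diver$, $\tr$ are taken on the leaves. The DEC
is strict exactly when the two numbers $\mu\pm J(\nu)$ are positive and their
product exceeds $|J^T|^2$.

\subsection{Conformal deformations}
For $\phi>0$ let $\tilde g=\phi^{4/(n-2)}g$ and $\tilde\kten=\phi^{2/(n-2)}\kten$.
With $c_n=\frac{2(n-1)}{n-2}$, the standard transformation laws give
\begin{equation}\label{eq:conf}
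\begin{split}
 \phi^{\frac4{n-2}}\big(\tilde\mu-|\tilde J|_{\tilde g}\big)
 &\geq\mu-|J|+c_n\phi^{-1}\big(-\Delta\phi-|\kten||\nabla\phi|\big),\\
 \phi^{\frac2{n-2}}\tilde\theta^\pm&=\theta^\pm+c_n\partial_\nu\log\phi .
\end{split}
\end{equation}

\begin{lem}\label{lem:strict}
Let $0<b<\min(q,1)$ and $\partial M\neq\emptyset$. There is $\varphi>0$, equal to
$r^{2-n}-r^{2-n-b}$ near infinity, such that for some $c>0$
\[
 -\Delta\varphi-|\kten||\nabla\varphi|\geq c\rho^{-n-b}\ \text{ on }M,\qquad
 \partial_\nu\varphi<0\ \text{ on }\partial M.
\]
If the data are invariant under the rotations about an axis, so is $\varphi$.
\end{lem}

\begin{proof}
The function $\varphi_\infty=r^{2-n}-r^{2-n-b}$ satisfies the first inequality for
$r\geq r_1-1$ if $r_1$ is large. Inside $\{r=r_1\}$ solve $\Delta f=1$, with
$\partial_\nu f=1$ on $\partial M$ and $f=0$ on $\{r=r_1\}$. Then $f\leq0$ by the
maximum principle. If $\Lambda>\max|\kten|^2$ and $c_1>0$, the function
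$\varphi_1=\varphi_\infty(r_1)+c_1(1-e^{\Lambda f})$ satisfies
\[
 -\Delta\varphi_1=c_1\Lambda e^{\Lambda f}(1+\Lambda|\nabla f|^2)
 >|\kten||\nabla\varphi_1|,\qquad \partial_\nu\varphi_1<0 .
\]
For small $c_1$ we have $\partial_r\varphi_\infty<\partial_r\varphi_1$ on
$\{r=r_1\}$. Extend $\varphi_1$ slightly and join the two functions there by a
regularized minimum. This is a concave function of $(\varphi_1,\varphi_\infty)$
whose partial derivatives are nonnegative with sum one, so it preserves the strict
inequality.
\end{proof}

By \eqref{eq:conf}, the choice $\phi=1+t\varphi$ with $t>0$ makes the DEC strict
and lowers $\theta^\pm$ on $\partial M$. It increases $g$ and changes $m$ by
$O(t)$.

\subsection{Gluing with a boost}

\begin{lem}\label{lem:glue}
Let $(M_i,g_i,\kten_i)$, $i=1,2$, satisfy the DEC, strictly near a common compact
boundary $\Sigma$ on which both induce the metric $\gamma$. Let $\nu$ point out of
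$M_1$ and into $M_2$. Suppose that $\psi\in C^\infty(\Sigma)$ satisfies
\begin{equation}\label{eq:jump}
 a_\pm:=e^{\pm\psi}\theta_1^\pm-\theta_2^\pm>0,\qquad
 a_+a_->|\omega_1+d\psi-\omega_2|^2 .
\end{equation}
Then for small $\delta>0$ there are piecewise smooth data with the DEC on
$M_1\cup(\Sigma\times[0,\delta])\cup M_2$, with $g\in C^{1,1}$ and
$\kten\in C^{0,1}$. They equal $(g_2,\kten_2)$ on $M_2$, they differ from
$(g_1,\kten_1)$ on $M_1$ by $O(\delta)$ in $C^2$, and $g=ds^2+\gamma+O(\delta)$ on
the neck. They are $C^1\times C^0$ limits of smooth data with the DEC that differ
from them only near the neck.
\end{lem}

\begin{proof}
Put $\tau=s/\delta$ and $\psi_\tau=\chi(\tau)\psi$, where $\chi=0$ near $0$ and
$\chi=1$ near $1$. Define
\begin{align*}
 \theta_\tau^\pm&=e^{\pm\psi_\tau}\big((1-\tau)\theta_1^\pm
     +\tau e^{\mp\psi}\theta_2^\pm\big),\\
 \omega&=d\psi_\tau+(1-\tau)\omega_1+\tau(\omega_2-d\psi),\\
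 K&=\delta^{-1}\partial_\tau\psi_\tau+(1-\tau)K_1+\tau K_2 .
\end{align*}
Choose smooth paths $\II^\pm_\tau$ from $\II_1^\pm$ to $\II_2^\pm$, independent of
$\delta$, with $\gamma$-trace $\theta^\pm_\tau$. On the neck let $N=1$ and
\[
 \gamma_s=\gamma-\delta\int_\tau^1(\II^+_{\tau'}+\II^-_{\tau'})\,d\tau',\qquad
 \beta=\tfrac12(\II^+_\tau-\II^-_\tau).
\]
The leaves have $\theta^\pm=\theta^\pm_\tau+O(\delta)$ in
$C^1(\Sigma\times[0,1])$. The terms containing $\partial_\tau\psi_\tau$ cancel in
\eqref{eq:normal} and \eqref{eq:tang}, which leaves
\[
 \mu\pm J(\nu)=\delta^{-1}e^{\pm(\psi_\tau-\psi)}a_\pm+O(1),\qquad
 J^T=\delta^{-1}(\omega_2-\omega_1-d\psi)+O(1).
\]
By \eqref{eq:jump}, the DEC is strict on the neck for small $\delta$.

Use Gaussian coordinates on $M_1$ and $M_2$. Then $\gamma_s$, $\partial_s\gamma_s$
and $\kten$ match at both ends, except that $\gamma_0-\gamma=O(\delta)$. Add
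$\gamma_0-\gamma$, multiplied by a fixed cutoff, to $g_1$. This preserves the
strict DEC near $\Sigma$.

Finally fix $\delta$ and mollify near the two interfaces. The pair $(\mu,J)$ is
affine in $(\partial^2g,\partial\kten)$ with continuous coefficients. After
mollification it is therefore within $o(1)$ of an average of its nearby values.
Since the cone $\{\mu>|J|\}$ is open and convex, the strict DEC persists.
\end{proof}

\begin{lem}\label{lem:cross}
In Lemma~\ref{lem:glue}, suppose that $\Sigma$ is a sphere and that the data and
$\psi$ are invariant under the rotations about an axis. Let $\mathbf e$ be the
northward unit field along the meridians, and put
$\nu_\alpha=\cos\alpha\,\nu-\sin\alpha\,\mathbf e$. Let $C$ be a parallel, and let
$\alpha_1,\alpha_2\in(0,\pi)$ satisfy
\[
 \tan(\alpha_2/2)>e^{\psi(C)}\tan(\alpha_1/2).
\]
For small $\delta$ the neck contains an invariant hypersurface with $\theta^+<0$.
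It leaves $C\times\{\delta\}$ with unit normal $\nu_{\alpha_2}$ and reaches
$\Sigma\times\{0\}$, within $O(\delta)$ of $C$, with unit normal $\nu_{\alpha_1}$.
\end{lem}

\begin{proof}
Make the choices in Lemma~\ref{lem:glue} invariant. Define $\alpha(s)$ by
\[
 \log\tan(\alpha/2)=\log\tan(\alpha_1/2)+\chi(\tau)\psi(C)+b\tau,
\]
where $b$ is chosen so that $\alpha(\delta)=\alpha_2$. The hypothesis says that
$b>0$. Take the invariant hypersurface through $C\times\{\delta\}$ orthogonal to
$\nu_{\alpha(s)}$. It stays within $O(\delta)$ of $C$, so
$K=\delta^{-1}\chi'\psi(C)+O(1)$ on it. Hence
\begin{align*}
 \theta^+&=\diver_g\nu_\alpha+\tr_g\kten-\kten(\nu_\alpha,\nu_\alpha)\\
 &=-\alpha'\sin\alpha+K\sin^2\alpha+O(1)=-\delta^{-1}b\sin^2\alpha+O(1)<0 .\qedhere
\end{align*}
\end{proof}

\subsection{Surfaces in the Kruskal spacetime}\label{ssec:kruskal}
Let $D=n-1$. Let $\sigma$ be the metric of the sphere of radius $D$ in
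$\mathbb R^n$, let $A_0$ be its area, let $z\in[-D,D]$ be the height function, and
put $h=z/D$. The Schwarzschild spacetime with horizon area $A_0$ has the Kruskal
form
\[
 F(uv)\,du\,dv+\varrho(uv)^2\sigma,\qquad u=x-t,\quad v=x+t,\quad
 F(0)=\varrho(0)=1 .
\]
Its mass $m$ satisfies $A_m=A_0$. Put
\[
 \lambda=\sqrt{\tfrac{D-1}{2D}}<\tfrac1{\sqrt2},\qquad L=-\Delta_\sigma+\lambda^2 .
\]
On functions of $z$ we have $Lf=-(1-h^2)f''+hf'+\lambda^2f$. The function
$\ell=(D-1)\log\varrho$ satisfies
\[
 d\log|uv|=\frac{e^{\ell/(D-1)}}{1-e^{-\ell}}\,d\ell,\qquad
 F=\frac{1-e^{-\ell}}{\lambda^4uv}.
\]
Thus $\ell$ and $F$ are analytic in $uv$ near $0$, uniformly in $D$, and
$\varrho^D=1+\frac12\lambda^2uv+O(u^2v^2)$. On a spacelike slice, $\kten$ is taken
with respect to the future normal and $\nu$ points towards increasing $x$.

\begin{lem}\label{lem:kruskal}
Consider a surface $\{u=u(z),\,v=v(z)\}$ on which $\|u\|:=|u|+|u'|+|u''|$ and
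$\|v\|$ are small. The following hold pointwise, with constants independent of $D$.
\begin{itemize}
\item[(a)] Its area element is
$\big(1+\frac12(\lambda^2uv+\nabla u\cdot\nabla v)+O(\|u\|^2\|v\|^2)\big)d\sigma$.
\item[(b)] The first variation of area along $\dot u\,\partial_u+\dot v\,\partial_v$
has density $\frac12(\dot vE_++\dot uE_-)\,d\sigma$, where
$E_+=Lu+O(\|u\|^2\|v\|)$ and $E_-=Lv+O(\|u\|\|v\|^2)$.
\item[(c)] In any slice containing the surface, $\theta^+$ is a positive multiple of
$Lu+O(\|u\|^2\|v\|)$, and $\theta^-$ is a positive multiple of
$Lv+O(\|u\|\|v\|^2)$.
\end{itemize}
\end{lem}

\begin{proof}
The area element is $\mathcal F(uv,\nabla u\cdot\nabla v)\,d\sigma$ with
$\mathcal F(\xi,\eta)=\varrho^{D-1}\sqrt{\varrho^2+F\eta}$. This gives (a). It also
gives (b), since
$E_+=2\mathcal F_\xi u-2\diver_\sigma(\mathcal F_\eta\nabla u)$, and similarly for
$E_-$. For (c), let $\mathbf e$ be the unit tangent to the meridians. The normal
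part of $\partial_v+b\,\partial_u$ is null when
$b=\frac F4(\mathbf e(u)+b\,\mathbf e(v))^2$. This equation has a solution
$b=O(\|u\|^2)$, and $\theta^+$ is a positive multiple of $E_++bE_-$. Exchanging $u$
and $v$ gives the statement for $\theta^-$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:sharp}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:strict} with $\phi=1+t\varphi$, and let $t\to0$ at the end.
This preserves both hypotheses. We may therefore assume that $q\leq1$, that
$\mu-|J|\geq c\rho^{-4}$, and that the boundary inequalities are strict. A
$C^{2,\alpha}$ boundary can then be replaced by a nearby smooth one inside $M$,
which does not decrease $\Amin$.

\smallskip
\emph{Case \textup{(a)}.} Since $\tr_g\Pten=2\tr_g\kten$ and $\Pten$ is
semidefinite, $\tr_g\kten$ vanishes only where $\kten=0$. So
$\varsigma=\operatorname{sign}\tr_g\kten$ is locally constant on $\{\kten\neq0\}$,
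and $\varsigma\tr_\Sigma\kten=|\tr_\Sigma\kten|$.

Choose a smooth $\zeta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$
on $[0,\infty)$. For small $\eps>0$ put
\[
 \eta=\eps\rho^{-4},\qquad \chi=\zeta\big(\eta\log(|\kten|/\eta)\big),\qquad
 \tilde\kten=-\varsigma\chi\kten .
\]
The tensor $\tilde\kten$ is smooth, because $\chi$ vanishes near $\{\kten=0\}$.
Where $\chi\neq1$ we have $|\kten|<\eta$. Where $\nabla\chi\neq0$ we also have
$|\log(|\kten|/\eta)|\leq1/\eta$, so
\[
 |\kten||\nabla\chi|\leq C\big(|\nabla\eta|+\eta|\nabla\kten|\big)\leq C\eta .
\]
Hence the densities of $(g,\tilde\kten)$ satisfy $|\tilde\mu-\mu|\leq C\eta^2$ and
$|\tilde J|\leq|J|+C\eta$. For small $\eps$ the data $(g,\tilde\kten)$ are
asymptotically flat and satisfy the DEC. On $\Sigma$,
\[
 \tilde\theta^+=H-\chi|\tr_\Sigma\kten|\leq H-|\tr_\Sigma\kten|+2\eta<0 .
\]
The metric has not changed, so Theorem~\ref{thm:OA} gives
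$16\pi m^2\geq\Amin(\Sigma)$. An outermost generalized apparent horizon is outer
area minimizing by \cite[Theorem 1.1]{Eichmair}, so in that case
$\Amin(\Sigma)=|\Sigma|$.

\smallskip
\emph{Case \textup{(b)}.} Write $\Sigma=\Sigma_+\sqcup\Sigma_-$ with
$\theta^\pm<0$ on $\Sigma_\pm$. By Theorem~\ref{thm:OA} we may assume
$\Sigma_-\neq\emptyset$. For the normal pointing out of $M$, the surface $\Sigma_+$
has $\theta^->0$. So does a large coordinate sphere, for its outward normal.

We use \cite[Theorem 1.1]{AM}: between an inner boundary with $\theta^+<0$ and an
outer boundary with $\theta^+>0$ there is a smooth embedded stable surface with
$\theta^+=0$, homologous to the inner boundary. Applied to $(g,-\kten)$, it gives a
stable past apparent horizon separating $\Sigma_-$ from $\Sigma_+$ and from
infinity. Cut $M$ along it and let $M_2$ be the unbounded piece. Then
$\partial M_2$ consists of some components of $\Sigma_+$ and a stable past horizon
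$S$, and $\Amin(\partial M_2)\geq\Amin(\Sigma)$.

On $S$ consider the linear operator given for $f>0$ by
$L_0f=f\,Q(d\log f+\omega)$. Its adjoint is $L_0^*f=f\,Q(d\log f-\omega)$. By
\eqref{eq:normal}, the stability operator of $S$ is
\[
 L_0-\big(\mu-J(\nu)+\tfrac12|\II^-|^2\big).
\]
Since the DEC is strict, $L_0$ has a positive principal eigenvalue $\lambda_1$ on
each component. By \cite[Section 4]{AMS} there are $f_1,f_2>0$ with
$L_0f_1=\lambda_1f_1$ and $L_0^*f_2=\lambda_1f_2$. Put
\[
 N=\sqrt{f_1f_2},\qquad f=\tfrac12\log(f_1/f_2),\qquad \omega_1=\omega+df,
\]
and define data on $M_1=S\times[-1,1]$ by
\[
 g_1=N^2ds^2+\big(1+\eta(s^2-1)\big)\gamma,\qquad
 \kten_1=N(\omega_1\otimes ds+ds\otimes\omega_1),
\]
where $\gamma=g|_S$ and $\eta\geq0$ is a constant. We have
$Q(d\log N\mp\omega_1)=\lambda_1$. So for $\eta=0$, equations \eqref{eq:normal} and
\eqref{eq:tang} give $\mu=\lambda_1$ and $J=0$. The DEC remains strict for small
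$\eta>0$. Then $\theta_1^\pm=H_1$ is positive at $s=1$ and negative at $s=-1$.

Join $S\times\{1\}$ to $S\subset M_2$ with $\psi=\Lambda-f$, where $\Lambda$ is a
large constant. Then $\omega_1+d\psi=\omega$, $a_-=e^{-\psi}H_1>0$ and
$a_+=e^\psi H_1-\theta_2^+>0$. Lemma~\ref{lem:glue} gives smooth data $M'$ with the
DEC, the same end, and future trapped boundary.

Collapsing the collar and the neck onto $S$ defines a retraction $M'\to M_2$. Its
Lipschitz constant tends to $1$ as $\delta\to0$ and then $\eta\to0$. The image of a
surface enclosing $\partial M'$ contains a surface enclosing $\partial M_2$, possibly
touching it. Thus $\Amin(\partial M')\geq(1-o(1))\Amin(\Sigma)$, and
Theorem~\ref{thm:OA} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $r_0>1$. Choose a smooth $f$ on $[0,2]$ with $f(0)=r_0$, $f(1)=1$, $f(2)=2$,
$f'(0)=0$, $f'<0$ on $(0,1)$ and $f'>0$ on $(1,2]$. Choose a smooth $b\geq0$ that
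vanishes at $0$ and near $2$ and satisfies $b+f'/f>0$ on $(0,2]$. On
$[0,2/\delta]\times S^2$ put $r=f(\delta s)$ and
\[
 g=ds^2+r^2g_{S^2},\qquad
 \kten=\delta\,b(\delta s)\big(2\eps^{-1}ds^2-r^2g_{S^2}\big).
\]
Then $\kappa_1+\kappa_2=-\eps\kappa_3$. Also $\mu=r^{-2}+O(\delta^2)$ and
$J=O(\delta^2)$, so the DEC is strict for small $\delta$.

Near $s=2/\delta$ we have $\kten=0$ and $g=(1-2m(r)/r)^{-1}dr^2+r^2g_{S^2}$, with
$m'>0$ and $m(2)<1$. Extend $m(r)$ to all $r\geq2$ so that it is nondecreasing,
less than $1$ and eventually constant. The resulting data satisfy the DEC and have
mass less than $1$.

On the round spheres with $s\leq2/\delta$ we have $\theta^-=2\delta(b+f'/f)$. So
$\theta^-$ vanishes on the boundary and is positive on every other round sphere. By
the maximum principle the boundary is the outermost past apparent horizon. Its area
$4\pi r_0^2$ is arbitrarily large.
\end{proof}

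\section{A counterexample to the area inequality}\label{sec:area}

We add matter that is hidden inside $\cT^+\cup\cT^-$ but crosses each of the two
horizons. Both horizons recede, yet the area of their exposed parts increases.

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(i)}]
Fix $D\geq2$ and a cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in
$(-2,2)$. For small $a>0$ consider the spacelike slice
\[
 t=a\chi(x)h,\qquad x\geq-3,
\]
of the Kruskal spacetime. Its level sets of $u$ are sections of the null
hypersurfaces $\{u=\text{const}\}$. Hence their $\theta^+$ is $u$ times a smooth
positive function. In particular $S_+=\{u=0\}=\{x=ah\}$ is a future apparent
horizon. The linearization $\mathcal L$ of $\theta^+$ on graphs $\{u=f\}$ at $f=0$
satisfies $\mathcal L1>0$. So $\mathcal L$ is invertible and obeys the strong
maximum principle.

\smallskip
\emph{The deformation.} Put $\xi=-x-a/2$. Let $\varphi=e^{-\Lambda/\xi}$ where
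$\xi>0$, and $\varphi=0$ elsewhere. As a function of $\xi$ it satisfies
$\varphi''=(\Lambda\xi^{-2}-2\xi^{-1})\varphi'$. So for large $\Lambda$ we have
$\Delta\varphi>|\kten||\nabla\varphi|$ wherever $\xi>0$. Deform the data with
$\phi=1-\eps\varphi$. By \eqref{eq:conf}, the DEC holds, strictly on $\{x<-a/2\}$,
and nothing changes on $\{x\geq-a/2\}$.

The boundary $\{x=-3\}$ is round, with $H<0$ and $\kten=0$ nearby. Cap it with a
round hemisphere, using Lemma~\ref{lem:glue} with $\psi=0$. We obtain complete data
on $\mathbb R^n$ with $A_m=A_0$.

\smallskip
\emph{The trapped regions.} By the implicit function theorem, the deformed data
have a future horizon $\{u=u_\eps(z)\}$, where $u_\eps=\eps\dot u+O(\eps^2)$ in every
$C^j$. By \eqref{eq:conf},
\[
 \mathcal L\dot u=c_n\partial_\nu\varphi\leq0,
\]
with strict inequality where $h<-1/2$. Therefore $\dot u<0$ everywhere.

For small $\eps$, the surfaces $\{u=c+\chi(c)u_\eps\}$, $c>0$, foliate the exterior
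of this horizon and have $\theta^+>0$. For small $c$ this follows from
$\mathcal L1>0$. For the remaining $c\leq2$ it follows by continuity in $\eps$, and
for $c\geq2$ these are undeformed level sets of $u$. By the maximum principle,
$\partial\cT^+=\{x=ah+u_\eps(z)\}$. The reflection $z\mapsto-z$ reverses the sign of
$\kten$ on this region, so $\partial\cT^-=\{x=-ah+u_\eps(-z)\}$.

The difference of these two graphs has the sign of $z$. Hence
$\partial(\cT^+\cup\cT^-)$ consists of the northern half $\Sigma_+$ of
$\partial\cT^+$ and its mirror image.

\smallskip
\emph{The area.} For small $\eps$, the surface $\Sigma_+$ lies in the undeformed
region. On it $u=u_\eps$ and $v=u+2ah$, so $\|v\|\leq Ca$. Lemma~\ref{lem:kruskal}(c)
gives $Lu=O(a\|u\|^2)$. Since $v-u$ vanishes on the equator, integration by parts
gives
\[
 \int_{z>0}(\nabla u\cdot\nabla v+\lambda^2uv)
 =\int_{z>0}(|\nabla u|^2+\lambda^2u^2)+\int_{z>0}(v-u)Lu .
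\]
Moreover $L\dot u=0$ on $\{z>0\}$. So $\dot u=\dot u(0)\Phi$ there, where $\Phi$
solves $L\Phi=0$ with boundary value $1$. The function $\Phi$ does not depend on
$a$. Lemma~\ref{lem:kruskal}(a) now yields
\[
 2|\Sigma_+|=A_0+\eps^2\dot u(0)^2
 \Big(\int_{z>0}(|\nabla\Phi|^2+\lambda^2\Phi^2)+O(a^2)\Big)+o(\eps^2).
\]
Fix $a$ so that the bracket is positive, and then take $\eps$ small.
\end{proof}

\section{A counterexample to the enclosing inequality}\label{sec:encl}

We now glue a Euclidean ball into a Kruskal slice. The construction compares two
rates. For large $D$, solutions of $Lu=0$ near the equator decay at the rate
$\lambda<1/\sqrt2$. Condition \eqref{eq:jump} lets the boost $\psi$ vary at any rate
below the mean curvature of the ball, which is close to $1$. This gap lets a future
trapped surface leave the ball at a very small angle and stay in the region $u>0$.

In this section constants are independent of $D$, and $o(1)$ refers to
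$D\to\infty$. Put
\[
 T=D^{1/5},\qquad \eps=D^{-1/2},\qquad a=e^{-T/10}.
\]
Then $T/D=o(\eps)$ and $\eps T^2=o(1)$, and $a$ is smaller than any power of $1/D$.

\subsection{Profiles}
Fix a smooth convex function $\zeta$ with $\zeta(y)=0$ for $y\leq-1$ and
$\zeta(y)=y$ for $y\geq1$. With $\lambda_j=\lambda+j\eps$, define
\begin{gather*}
 f_j(z)=a\exp\big(-\lambda_j\zeta(z+3T)\big),\\
 U=f_{-1},\qquad U_+=e^{-\eps T}f_1,\qquad \hat U=f_2,\qquad
 V(z)=U(-z),\qquad \hat V(z)=\hat U(-z).
\end{gather*}
Each of these functions bounds its derivatives up to constants. Also
$U_+,\hat U\leq U\leq a$, and
\begin{equation}\label{eq:small}
 V\leq e^{-T}U\quad\text{for }z\leq-T .
\end{equation}
A direct calculation gives
\[
 Lf_j/f_j=\lambda^2-(1-h^2)(\lambda_j^2\zeta'^2-\lambda_j\zeta'')-h\lambda_j\zeta' .
\]
Hence $LU\geq\eps U$ for $z\leq T$, and $LU\geq-U$ everywhere. With
\eqref{eq:small} and its mirror image, this gives
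\begin{equation}\label{eq:super}
 L(U+V)\geq\tfrac\eps2(U+V).
\end{equation}
For $z\geq-3T+1$ we have
$Lf_j/f_j=\lambda^2-\lambda_j^2-h\lambda_j(1-h\lambda_j)$, so
\begin{equation}\label{eq:sub}
 LU_+\leq-\eps U_+,\qquad L\hat U\leq-\eps\hat U\qquad\text{for }z\geq-3T+1 .
\end{equation}

\subsection{The slice and its enclosing area}
Let $\chi(s)$ be a cutoff equal to $1$ for $s\leq\sqrt a$ and to $0$ for
$s\geq2\sqrt a$, with $|\chi'|\leq C/\sqrt a$. Consider the slice
\[
 u=s+\chi(s)U(z),\qquad v=s+\chi(s)V(z),\qquad s\geq-3a .
\]
It is spacelike, and it is the static Schwarzschild slice for $s\geq2\sqrt a$. Put
\[
 s_+=U_+-U<0,\qquad s_*(z)=s_+(|z|).
\]

\begin{lem}\label{lem:encl}
For large $D$ there is $A'>A_0$ such that every closed hypersurface in $\{s>s_*\}$
that separates the graph $\{s=s_*\}$ from infinity has area at least $A'$.
\end{lem}

\begin{proof}
Let $H$ be the mean curvature of the level sets of $s$. By
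Lemma~\ref{lem:kruskal}(b), for $s\leq\sqrt a$,
\[
 H\,d\mathrm{vol}=\tfrac12\Big(L(U+V)+2\lambda^2s+O\big((|s|+U+V)^3\big)\Big)d\sigma\,ds .
\]
By \eqref{eq:super}, $H>0$ for $0\leq s\leq\sqrt a$. For
$\sqrt a\leq s\leq2\sqrt a$ we have $E_\pm=\lambda^2s+O(a)>0$, and for larger $s$
the level sets are round. So $H>0$ whenever $s\geq0$.

The unit normal of the level sets has divergence $H$. By the divergence theorem,
every hypersurface as in the statement has area at least
\[
 A':=|Z|-\int_{\{s_*<s<0\}}|H|\,d\mathrm{vol},\qquad Z=\{s=0\}.
\]
For functions of $z$, the measure $d\sigma$ is $\Omega W\,dz$, where $\Omega$ is a
constant depending on $D$ and $W=(1-h^2)^{(D-2)/2}$. We have $W\leq1$ everywhere and
$W\geq\frac12$ for $|z|\leq4T$. Put $\mathfrak c=a^2e^{-6\lambda_{-1}T}$.

By Lemma~\ref{lem:kruskal}(a), $|Z|-A_0$ is the integral of
\[
 \tfrac12\big(\lambda^2UV+(1-h^2)U'V'\big)+O(U^2V^2).
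\]
This is nonnegative, because $|U'V'|\leq(\lambda-\eps)^2UV$ and $UV\leq a^2$. On
$[3T+1,3T+2]$ we have $V'=0$ and $UV\geq e^{-2}\mathfrak c$. Therefore
$|Z|-A_0\geq c_0\,\Omega\,\mathfrak c$ with an absolute constant $c_0>0$.

On $\{s_*<s<0,\ z\geq0\}$ we have $|H|\,d\mathrm{vol}\leq CV\,d\sigma\,ds$, and
\[
 |s_*|\leq\eps(7T+2z)U,\qquad UV\leq\mathfrak c\,e^{-\frac12\max(z-3T,\,0)} .
\]
The southern half is symmetric. Hence
$\int_{\{s_*<s<0\}}|H|\leq C\eps T^2\,\Omega\,\mathfrak c$. Since $\eps T^2\to0$, we
get $A'>A_0$ for large $D$.
\end{proof}

\subsection{The gluing surface}
Let $\Sigma$ be the graph of
\[
 \hat s=(\hat U-U)+(\hat V-V),
\]
and let $M_2=\{s\geq\hat s\}$. Near $\Sigma$, the slice is an $O(a)$ perturbation of
the totally geodesic slice $t=0$, and $\Sigma$ is an $O(a)$ perturbation of the
bifurcation sphere. So $|\theta^\pm_2|+|\omega_2|=o(1)$ on $\Sigma$.

Let $I=[-3T+1,-T]$. On $\Sigma$ we have $u=\hat U+\hat V-V$, and on $I$ we have
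$\hat U\geq U/2$. Thus \eqref{eq:small}, \eqref{eq:sub} and
Lemma~\ref{lem:kruskal}(c) give
\begin{equation}\label{eq:shell}
 \theta_2^+<0\ \text{ on }I,\qquad\text{and by symmetry}\qquad
 \theta_2^-<0\ \text{ on }-I .
\end{equation}

The metric of $\Sigma$ has the form $\varrho^2\sigma+b\,dz^2$, where $\varrho-1$, $b$
and their derivatives are $O(a^2)$. Write points of the sphere as
$(y,z)\in\mathbb R^{D}\times\mathbb R$. The map $(y,z)\mapsto(\varrho y,Y(z))$ with
\[
 Y'^2=\varrho^2+b+2z\varrho\varrho'-(D^2-z^2)\varrho'^2
\]
embeds $\Sigma$ isometrically in $\mathbb R^n$. Its image bounds a nearly round body
$M_1$ with mean curvature $H_1=1+o(1)$. We take $\kten_1=0$ on $M_1$.

Choose a smooth odd function $\psi(z)$ supported in $I\cup(-I)$ such that
\[
 |\psi'|\leq0.9,\qquad \psi\leq0\text{ on }I,\qquad
 \psi\leq-0.85\,T\text{ on }[-2T-1,-2T].
\]
On $I$, \eqref{eq:shell} gives $a_+\geq e^\psi H_1$, and $e^{-\psi}\geq1$ gives
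$a_-\geq e^{-\psi}(H_1-o(1))$. The interval $-I$ is symmetric, and elsewhere
$a_\pm=1+o(1)$. So $a_\pm>0$ and $a_+a_-\geq1-o(1)$ everywhere, while
$|d\psi-\omega_2|\leq0.9+o(1)$. Hence \eqref{eq:jump} holds for large $D$.

\subsection{The trapped surfaces}
On the graph $\{s=s_+\}$ we have $u=U_+$ and $\|v\|\leq Ca$. By \eqref{eq:sub} and
Lemma~\ref{lem:kruskal}(c), it has $\theta^+<0$ for $z\geq-3T+1$. On this range its
height above $\Sigma$ is
\[
 w=s_+-\hat s=\hat U\big(e^{\eps(z+2T)}-1\big)+(V-\hat V).
\]
Thus $w>0$ for $z\geq-2T$. By \eqref{eq:small}, $w(-2T-1)<0$ and
$\frac\eps2\hat U\leq w'\leq3\eps\hat U$ on $[-2T-1,-2T]$. So $w$ has exactly one
zero $z_0$ in this interval.

The cap $S=\{s=s_+,\ z\geq z_0\}$ therefore lies in $M_2$. It meets $\Sigma$ along the
parallel $C=\{z=z_0\}$ with outward normal $\nu_{\alpha_2}$, where
$\alpha_2=(1+o(1))w'(z_0)$. Since $\frac1{10}+\frac1{\sqrt2}<0.81$, we have
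$\hat U(z_0)\geq e^{-0.81T}$. With $\alpha_1=2\pi/3$ it follows that
\begin{equation}\label{eq:angle}
 \tan(\alpha_2/2)\geq e^{-0.82T}>\sqrt3\,e^{-0.85T}\geq e^{\psi(C)}\tan(\alpha_1/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(ii)}]
Fix $D$ so large that all the statements above hold. We first make the DEC strict.
Deform $M_2$ by Lemma~\ref{lem:strict} with a small parameter, and let $M_1$ be the
Euclidean body determined by the deformed boundary metric. Then deform $M_1$ by a
conformal factor $1+tf$, where $\Delta f=-1$, $f=0$ on $\partial M_1$, and $t>0$ is
small. Conditions \eqref{eq:jump} and \eqref{eq:angle}, and the inequality
$\theta^+<0$ on $S$, are open, so they persist.

Join $M_1$ to $M_2$ by Lemma~\ref{lem:glue}, and continue $S$ across the neck by
Lemma~\ref{lem:cross}. It enters $M_1$ near the equator, heading inward and north at
an angle of $\pi/6+o(1)$ to the horizontal. Close it with the Euclidean spherical
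cap tangent to it there. This cap lies in $M_1$, bulges north, and has radius
$(2+o(1))D$. Our normal points towards its center, so it has $\theta^+<0$.

We obtain an embedded, piecewise smooth $C^{1,1}$ sphere with $\theta^+<0$ on each
closed piece. Since $\theta^+$ is affine in the second derivatives of the profile
curve, mollifying this curve at the two junctions keeps $\theta^+<0$. So does the
$C^1\times C^0$ smoothing of the data in Lemma~\ref{lem:glue}. The resulting sphere
bounds a domain $\Omega_+\subset\cT^+$. The same construction with
$(z,\kten,\psi)$ replaced by $(-z,-\kten,-\psi)$ gives $\Omega_-\subset\cT^-$.

The glued manifold is $\mathbb R^n$, the DEC holds, and $\kten$ has compact support.
The graph $\{s=s_*\}$ lies in $\partial\Omega_+$ for $z\geq0$ and in
$\partial\Omega_-$ for $z\leq0$. Outside this graph the metric is at least that of the
Kruskal slice. By Lemma~\ref{lem:encl},
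\[
 \Amin(\cT^+\cup\cT^-)\geq\Amin(\Omega_+\cup\Omega_-)\geq A'>A_0 .
\]
Finally, $A_m\to A_0$ as the parameter in Lemma~\ref{lem:strict} tends to $0$, while
$A'$ is fixed. Hence $A'>A_m$ when this parameter is small.
\end{proof}

\end{document}
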